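\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\w}{\mathrm{w}}

\title{A finite-volume proof of uniqueness of the infinite tree\\ in the low-dimensional arboreal gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Halberstam and Hutchcroft proved that translation-invariant Gibbs measures of the \emph{arboreal gas} on $\Z^d$ have at most one infinite tree when $d\leq 4$. We give a short proof that takes place almost entirely in a finite box. We show that, whatever the boundary condition, it is exponentially unlikely in the volume that a given positive fraction of the edges of the box run between distinct trees reaching the boundary. The only external inputs are Wilson's algorithm, the Feder--Mihail monotonicity of uniform spanning trees, and Hoeffding's inequality.
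\end{abstract}

\tableofcontents

\section{Introduction}

Given a finite graph and a real number $\beta>0$, the \textbf{$\beta$-arboreal gas} is the random acyclic set of edges $A$ whose law gives each such set $F$ a weight proportional to $\beta^{|F|}$. The components of $A$, isolated vertices included, are its \textbf{trees}. A \textbf{Gibbs measure} for the model on $\Z^d$ is a weak limit of these laws along finite subgraphs exhausting the lattice, with arbitrary and possibly random boundary conditions; see Section~\ref{subsec:definitions}.

Bauerschmidt, Crawford, Helmuth and Swan \cite{BCHS} showed that infinite trees do not occur in two dimensions, and Bauerschmidt, Crawford and Helmuth \cite{BCH} showed that they do occur, in limits of the model on tori, when $d\geq 3$ and $\beta$ is large. How many are there? At $\beta=\infty$ the model becomes the uniform spanning tree, whose limit on $\Z^d$ is connected exactly when $d\leq 4$ by a theorem of Pemantle \cite{Pemantle}. Halberstam and Hutchcroft \cite[Theorem 1.1]{HH} proved that uniqueness in these dimensions persists at finite $\beta$. The purpose of this paper is to give a simpler proof of their theorem.

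\begin{theorem}[Halberstam--Hutchcroft]\label{thm:uniqueness}
Let $d\leq 4$ and $\beta>0$. Under any translation-invariant $\beta$-arboreal gas Gibbs measure on $\Z^d$, there is almost surely at most one infinite tree.
\end{theorem}

We deduce it from an estimate in the box $\Lambda_n=[-n,n]^d\cap\Z^d$. For a forest $F$ in $\Lambda_n$, let $b(F)$ be the number of ordered pairs of neighbouring vertices that lie in two distinct trees of $F$, both of which meet the boundary $\partial\Lambda_n=\{x:\|x\|_\infty=n\}$. Write $\pr_n^\phi$ for the law of the $\beta$-arboreal gas on $\Lambda_n$ with boundary condition $\phi$.

\begin{theorem}\label{thm:box}
Let $d\leq 4$, $\beta>0$ and $\eps\in(0,1)$. There exist $c>0$ and $n_0$ such that
\[
\pr_n^\phi\bigl(b(A)\geq \eps|\Lambda_n|\bigr)\leq e^{-c|\Lambda_n|}
\]
for every $n\geq n_0$ and every boundary condition $\phi$.
\end{theorem}

\noindent\textbf{About the proof.}
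The argument of \cite{HH} has two halves. The first identifies the infinite trees with the wired uniform spanning forest of the graph they induce. It requires a theory of Gibbs measures that remember connections through infinity, an extremal decomposition of these measures, and several Burton--Keane arguments. The second half proves that this forest is connected, by combining the random walk criterion of \cite{BLPS,LPS} with the mass-transport principle and a maximal Markov-type inequality. We use none of these tools. What we keep from \cite{HH} is the starting observation that the trees of the arboreal gas are uniform spanning trees once their vertices are given. Each half is then replaced by a finite calculation.

\medskip

\noindent\textbf{Removing the boundary condition.}
With wired boundary conditions, the reduction to a uniform spanning tree is immediate. Any other boundary condition increases the probability in Theorem~\ref{thm:box} by a factor of at most $e^{O(n^{d-1}\log n)}$, which is harmless against a bound that is exponential in the volume. We therefore never need to know which trees are connected through infinity, or how many ends they have. Sheffield \cite[Lemma 3.4]{Sheffield} played a volume-order bound against the entropy of the boundary in a similar way, in his work on spanning forests of maximal entropy.

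\medskip

\noindent\textbf{Uniform spanning trees on subgraphs of $\Z^d$.}
It remains to show that, on an arbitrary subgraph of the box, few edges run between different trees of the wired uniform spanning forest. A last-intersection argument bounds from above the $\ell^2$ norms of certain hitting probabilities, and a deterministic inequality bounds the same norms from below. No estimate on the displacement of the walk is needed. The last-intersection argument adapts an idea from Lawler's work on the third moment of the escape probability of loop-erased walk (see \cite{Lawler,LSW}); a related decomposition for two simple random walks appears in \cite[Section 4.1]{HH}. The deterministic inequality combines the cutset method of Nash-Williams \cite{NW} with the classical Caccioppoli inequality, as used in $L^2$ Liouville theorems \cite{Yau}. Related lower bounds for Green functions on graphs are proved by flow decomposition in \cite{GHHS}.

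\begin{remark}
The paper \cite{HH} also proves, in every dimension, a resampling theorem and the one-endedness of the infinite trees. We bypass these results and do not reprove them. On the other hand, Theorem~\ref{thm:box} says something about Gibbs measures that are not translation-invariant. By Lemma~\ref{lem:marginal} and Borel--Cantelli, under any Gibbs measure with $d\leq4$, the edges running between distinct infinite trees have density zero almost surely.
\end{remark}

\section{Gibbs measures and boundary conditions}\label{section:Gibbs}

This section contains three elementary lemmas about the arboreal gas, valid for all $d\geq1$ and $\beta>0$.

\subsection{Definitions}\label{subsec:definitions}

We regard $\Lambda_n$ as an induced subgraph of $\Z^d$, and we identify spanning forests with their edge sets. For a finite subgraph $H$ of $\Z^d$, let $\partial H$ be the set of its vertices that touch a lattice edge not in $H$. A \textbf{boundary condition} is a partition $\phi$ of $\partial H$. A set $F$ of edges of $H$ is \textbf{$\phi$-admissible} if it contains no cycle after each class of $\phi$ is identified to a single vertex, a loop counting as a cycle. The arboreal gas on $H$ with boundary condition $\phi$ gives probability $\beta^{|F|}/Z^\phi$ to each $\phi$-admissible $F$, where $Z^\phi$ is the normalizing constant. The \textbf{wired} boundary condition $\w$ is the partition with a single class. Thus a forest is $\w$-admissible exactly when none of its trees contains two boundary vertices.

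A \textbf{Gibbs measure} is a weak limit of measures $\mu_k$, where the finite subgraphs $H_k$ increase to $\Z^d$ and $\mu_k$ is a mixture, over boundary conditions, of arboreal gas measures on $H_k$. This is the class of measures in \cite[Theorem 1.1]{HH}. We use only the following property of them.

\begin{lemma}\label{lem:marginal}
Under any Gibbs measure, the law of $A\cap\Lambda_n$ is a convex combination of the measures $\pr_n^\phi$.
\end{lemma}

\begin{proof}
Consider the gas on $H\supseteq\Lambda_{n+1}$ with boundary condition $\psi$, and condition on the state of all edges not in $\Lambda_n$. Put two vertices of $\partial\Lambda_n$ in the same class of $\phi$ if the edges of $A\setminus\Lambda_n$ connect them once the classes of $\psi$ are identified. A set of edges of $\Lambda_n$ completes $A\setminus\Lambda_n$ to a $\psi$-admissible set exactly when it is $\phi$-admissible, so the conditional law of $A\cap\Lambda_n$ is $\pr_n^\phi$.\footnote{In \cite{HH} the loops created by identifying boundary vertices of $H$ are discarded. No edge of $\Lambda_n$ touches $\partial H$, so the lemma holds, with the same proof, under that convention on $H$ too. The proof also applies to limits of the model on tori.} The convex hull of the finitely many measures $\pr_n^\phi$ is closed, so the claim passes to mixtures and weak limits.
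\end{proof}

\subsection{Two comparison inequalities}

For a forest $F$ in $\Lambda_n$, let $I(F)$ be the set of vertices that $F$ connects to $\partial\Lambda_n$. Then $b(F)$ counts the ordered pairs of neighbours in $I(F)$ that lie in different trees. We first compare an arbitrary boundary condition with the wired one.

\begin{lemma}\label{lem:wiring}
For every boundary condition $\phi$ and every $t\geq 0$,
\[
\pr_n^\phi\bigl(b(A)\geq t\bigr)\leq \bigl(1+\beta d|\Lambda_n|\bigr)^{|\partial\Lambda_n|}\,\pr_n^\w\bigl(b(A)\geq t\bigr).
\]
\end{lemma}

\begin{proof}
Let $F$ be a forest in $\Lambda_n$. As long as some tree contains two boundary vertices, delete an edge on the path between them, making all choices by a fixed rule. Each deletion preserves $I(F)$, does not decrease $b(F)$, and increases by one the number of trees meeting the boundary. After at most $m=|\partial\Lambda_n|$ deletions we therefore reach a $\w$-admissible forest $F^*\subseteq F$ with $b(F^*)\geq b(F)$. The box has at most $d|\Lambda_n|$ edges, so for each $\w$-admissible $F_0$,
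\[
\sum_{F:\,F^*=F_0}\beta^{|F|}\leq\beta^{|F_0|}\sum_{k=0}^m\bigl(\beta d|\Lambda_n|\bigr)^k\leq\beta^{|F_0|}\bigl(1+\beta d|\Lambda_n|\bigr)^m.
\]
Sum over those $F_0$ with $b(F_0)\geq t$ and divide by $Z^\phi$. Every $\w$-admissible forest is $\phi$-admissible, so $Z^\phi\geq Z^\w$, and the claim follows.
\end{proof}

The second inequality will take us from neighbouring vertices to arbitrary ones. It is a quantitative form of the merge tolerance used in \cite{HH}. Let $D_n(x,y)$ be the event that $x$ and $y$ lie in distinct trees of $A\cap\Lambda_n$, both meeting $\partial\Lambda_n$.

\begin{lemma}\label{lem:triangle}
If $x,x',y\in\Lambda_n$ and $x'$ is a neighbour of $x$, then for every $\phi$,
\[
\pr_n^\phi\bigl(D_n(x,y)\bigr)\leq\pr_n^\phi\bigl(D_n(x,x')\bigr)+(1+\beta^{-1})\,\pr_n^\phi\bigl(D_n(x',y)\bigr).
\]
\end{lemma}

\begin{proof}
Let $F\in D_n(x,y)$ be $\phi$-admissible. If $x'\in I(F)$, then $F$ belongs to $D_n(x,x')$ or to $D_n(x',y)$. If $x'\notin I(F)$, then the tree of $x'$ contains neither $x$ nor any boundary vertex. Adding the edge $\{x,x'\}$ then gives a $\phi$-admissible forest in $D_n(x',y)$. This operation is injective and multiplies the weight by $\beta$, so the second case has probability at most $\beta^{-1}\pr_n^\phi(D_n(x',y))$.
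\end{proof}

\section{Uniform rooted forests in subgraphs of $\Z^d$}\label{section:rooted}

Throughout this section $G=(V,E)$ is a finite subgraph of $\Z^d$, and $W\subseteq V$ is a set meeting every component of $G$. Adjacency, degrees and simple random walk refer to $G$, while distances are measured in the norm $\|\cdot\|_\infty$ of $\Z^d$. A spanning forest of $G$ is \textbf{rooted at $W$} if each of its trees contains exactly one vertex of $W$. These forests are the spanning trees of the multigraph $G/W$ in which $W$ is identified to one vertex. Let $T$ be a uniformly random such forest. Write $\gamma_x$ for the path in $T$ from $x$ to $W$, and $N(z)$ for the number of neighbours of $z$ that are not in the tree of $z$.

We use two standard facts about uniform spanning trees.

\medskip

\noindent\textbf{Wilson's algorithm} (\cite{Wilson}, \cite[Section 4.1]{LP}). Start with the vertex set $W$ and go through the vertices of $G$ in any fixed order. From each, run an independent simple random walk until it hits the forest built so far, and add its loop-erasure. The result has the law of $T$. In particular, given $\gamma_z=\eta$, the first vertex of $\eta\cup W$ on $\gamma_x$ is distributed as the first vertex of $\eta\cup W$ visited by a walk started at $x$.

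\medskip

\noindent\textbf{Monotonicity} (Feder and Mihail \cite{FM}; see \cite[Theorem 4.6]{LP}). Identifying vertices of a finite connected multigraph makes the edge set of its uniform spanning tree stochastically smaller. In particular, if $W\subseteq W'$, then every decreasing event is at least as likely for the uniform forest rooted at $W'$ as for the one rooted at $W$.

\subsection{Few edges run between different trees}

Our first goal is the following bound. Put
\[
s_R=\sum_{r=1}^R(2r-1)^{3-d},
\]
and note that $s_R\to\infty$ as $R\to\infty$ precisely when $d\leq4$. This is the only way in which the restriction on the dimension enters the paper.

\begin{proposition}\label{prop:mean}
Let $R\geq 1$ be an integer, and let $U\subseteq V$ consist of vertices at distance at least $R$ from $W$. Then
\[
\sum_{z\in U}\E[N(z)]\leq 4d\,s_R^{-1/3}\,|V|.
\]
\end{proposition}

Let $z\in V\setminus W$, and let $\eta$ be a possible value of $\gamma_z$. For a simple random walk $X$ started at $x$, with law $\mathbf{P}_x$, let $\tau\geq0$ be the hitting time of $\eta\cup W$, and define
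\[
h_\eta(x)=\mathbf{P}_x(X_\tau=z),\qquad g_\eta(x)=\mathbf{P}_x(X_\tau\notin\eta),\qquad J_\eta=\sum_{y\sim z}g_\eta(y).
\]
Given $\gamma_z=\eta$, the path $\gamma_x$ contains $z$ exactly when it first meets $\eta\cup W$ at $z$. Likewise, $x$ is outside the tree of $z$ exactly when $\gamma_x$ first meets $\eta\cup W$ outside $\eta$. Wilson's algorithm therefore gives
\begin{equation}\label{eq:Wilson}
\pr(z\in\gamma_x\mid\gamma_z=\eta)=h_\eta(x)\qquad\text{and}\qquad\E[N(z)\mid\gamma_z=\eta]=J_\eta.
\end{equation}
The next two lemmas bound $h_\eta^2$ from above and from below.

\begin{lemma}\label{lem:last}
For every $x\in V$ we have $\sum_{z\in V\setminus W}\E\bigl[h_{\gamma_z}(x)^2J_{\gamma_z}\bigr]\leq 2d$.
\end{lemma}

\begin{proof}
Let $X$ be a simple random walk from $x$, independent of $T$ and stopped on hitting $W$. For $z\notin W$, let $B_z$ be the event that
\[
\text{(i) } z\in\gamma_x,\qquad\text{and}\qquad\text{(ii) $z$ is visited by $X$, and no other vertex of $\gamma_z$ is.}
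\]
On $B_z$, the vertex $z$ is the furthest point along $\gamma_x$ that $X$ visits. Hence the events $B_z$ are disjoint.

Given $\gamma_z=\eta$, the events (i) and (ii) are independent, and (i) has probability $h_\eta(x)$ by \eqref{eq:Wilson}. For (ii) it suffices that $X$ first hits $\eta\cup W$ at $z$, then steps to a neighbour, and from there reaches $W\setminus\eta$ without touching $\eta$. This has probability $h_\eta(x)J_\eta/\deg(z)$. Thus $\pr(B_z)\geq\E[h_{\gamma_z}(x)^2J_{\gamma_z}]/(2d)$, and we sum over $z$.
\end{proof}

\begin{lemma}\label{lem:energy}
If $z$ is at distance at least $R$ from $W$, then for every possible value $\eta$ of $\gamma_z$,
\[
\sum_{x\in V}h_\eta(x)^2\geq\frac{s_R}{32d^2}\,J_\eta^2.
\]
\end{lemma}

\begin{proof}
Drop the subscript $\eta$, and write $\Delta f(x)=\sum_{y\sim x}(f(y)-f(x))$. Both $\Delta h$ and $\Delta g$ vanish off $\eta\cup W$. On $(\eta\cup W)\setminus\{z\}$ we have $h=0$ and hence $\Delta h\geq0$. Put $\rho(x)=\|x-z\|_\infty$. We estimate in two ways the weighted energy
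\[
\mathcal{E}=\sum_{\{x,y\}\in E}\bigl(\rho(x)^2+\rho(y)^2\bigr)\bigl(h(x)-h(y)\bigr)^2.
\]

\emph{Lower bound.} On $\eta\cup W$, the functions $g$ and $h$ are the indicators of $W\setminus\eta$ and $\{z\}$. The symmetry of $\Delta$ therefore gives
\[
\sum_{y\in W\setminus\eta}\Delta h(y)=\sum_{y\in V} g(y)\Delta h(y)=\sum_{y\in V} h(y)\Delta g(y)=\Delta g(z)=J.
\]
For $1\leq r\leq R$, let $\Pi_r$ be the set of pairs $x\sim y$ with $\rho(x)=r-1$ and $\rho(y)=r$. The set $\{\rho\geq r\}$ contains $W$ but not $z$, and $\Delta h\geq0$ away from $z$, so
\[
J\leq\sum_{y:\,\rho(y)\geq r}\Delta h(y)=\sum_{(x,y)\in\Pi_r}\bigl(h(x)-h(y)\bigr).
\]
The pairs in $\Pi_r$ are edges leaving a cube with $(2r-1)^d$ vertices, so $|\Pi_r|\leq2d(2r-1)^{d-1}$. On these edges $\rho(x)^2+\rho(y)^2\geq(2r-1)^2/2$. Applying Cauchy--Schwarz on each $\Pi_r$, we get
\begin{equation}\label{eq:lower}
\mathcal{E}\geq\sum_{r=1}^R\frac{(2r-1)^2}{2}\cdot\frac{J^2}{2d(2r-1)^{d-1}}=\frac{s_RJ^2}{4d}.
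\end{equation}

\emph{Upper bound.} At each vertex, at least one of $\rho$, $h$ and $\Delta h$ vanishes. Summing $-2\rho^2h\,\Delta h=0$ by parts gives
\begin{align*}
0&=2\sum_{\{x,y\}\in E}\bigl(\rho(x)^2h(x)-\rho(y)^2h(y)\bigr)\bigl(h(x)-h(y)\bigr)\\
&=\mathcal{E}+\sum_{\{x,y\}\in E}\bigl(\rho(x)^2-\rho(y)^2\bigr)\bigl(h(x)-h(y)\bigr)\bigl(h(x)+h(y)\bigr).
\end{align*}
Since $|\rho(x)-\rho(y)|\leq1$ on edges, we have $(\rho(x)^2-\rho(y)^2)^2\leq2(\rho(x)^2+\rho(y)^2)$. By Cauchy--Schwarz,
\[
\mathcal{E}^2\leq2\mathcal{E}\sum_{\{x,y\}\in E}\bigl(h(x)+h(y)\bigr)^2\leq8d\,\mathcal{E}\sum_{x\in V}h(x)^2.
\]
Hence $\mathcal{E}\leq8d\sum_xh(x)^2$, and comparison with \eqref{eq:lower} proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mean}]
Use Lemma~\ref{lem:energy} and then Lemma~\ref{lem:last} to obtain
\[
\frac{s_R}{32d^2}\sum_{z\in U}\E\bigl[J_{\gamma_z}^3\bigr]\leq\sum_{x\in V}\sum_{z\in U}\E\bigl[h_{\gamma_z}(x)^2J_{\gamma_z}\bigr]\leq2d|V|.
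\]
By \eqref{eq:Wilson} and H\"older's inequality,
\[
\sum_{z\in U}\E[N(z)]=\sum_{z\in U}\E[J_{\gamma_z}]\leq|U|^{2/3}\left(\frac{64d^3|V|}{s_R}\right)^{1/3}\leq4d\,s_R^{-1/3}|V|.\qedhere
\]
\end{proof}

\begin{remark}
When $d=4$ the bound is of order $(\log R)^{-1/3}$ per vertex. This is also the order of the escape probability of loop-erased walk on the full lattice $\Z^4$ \cite{Lawler,LSW}.
\end{remark}

\subsection{An exponential bound}

We now upgrade Proposition~\ref{prop:mean} by adding roots along a grid, which cuts the forest into independent pieces. We use Hoeffding's inequality \cite[Theorem 2]{Hoeffding}: a sum of independent random variables with values in $[0,a_i]$ exceeds its mean by $t>0$ or more with probability at most $\exp(-2t^2/\sum_ia_i^2)$.

\begin{proposition}\label{prop:exponential}
Let $d\leq4$ and $\eps\in(0,1)$. There exist $a>0$ and $L$, depending only on $d$ and $\eps$, with the following property. If $n\geq L$, the graph $G$ is a subgraph of $\Lambda_n$, and $W=\partial\Lambda_n$, then
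\[
\pr\Bigl(\sum_{z\in V}N(z)\geq\eps|\Lambda_n|\Bigr)\leq e^{-a|\Lambda_n|}.
\]
\end{proposition}

\begin{proof}
Choose $R$ with $4d\,s_R^{-1/3}\leq\eps/3$, and then an integer $L\geq30d^2R/\eps$. Let $\Gamma$ be the set of points of $\Lambda_n$ with some coordinate in $L\Z\cup\{-n,n\}$. The event in question is decreasing in the edge set of the forest. By monotonicity, it suffices to bound its probability when $T$ is rooted at the larger set $W'=V\cap\Gamma$, and we assume this from now on.

Let $U$ be the set of vertices of $G$ at distance at least $R$ from $\Gamma$. At most $2n/L+3\leq5n/L$ integers in $[-n,n]$ belong to $L\Z\cup\{-n,n\}$. The fraction of $\Lambda_n$ at distance less than $R$ from $\Gamma$ is therefore at most $d\cdot 2R\cdot(5n/L)/(2n)=5dR/L$. Put $S=\sum_{z\in U}N(z)$. Using $N\leq2d$ for the first inequality and Proposition~\ref{prop:mean} for the second, we have
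\begin{equation}\label{eq:thirds}
\sum_{z\in V}N(z)\leq S+\frac{\eps}{3}|\Lambda_n|\qquad\text{and}\qquad\E[S]\leq\frac{\eps}{3}|\Lambda_n|.
\end{equation}

Call the lattice components of $\Lambda_n\setminus\Gamma$ \emph{cells}; each has at most $L^d$ vertices. For a cell $C$, let $E_C$ be the set of edges of $G$ with an endpoint in $C$. Apart from loops, $G/W'$ is the union of the graphs formed by the sets $E_C$, and these graphs share only the root vertex. Its uniform spanning tree is thus a union of independent spanning trees of these graphs, so the sets $T\cap E_C$ are independent. If $z\in V\cap C$, then $T\cap E_C$ determines the root in $W'$ of $z$ and of each of its neighbours, and so determines $N(z)$.

It follows that $S$ is the sum over cells of the independent variables $\sum_{z\in U\cap C}N(z)\in[0,2d|C|]$. Since $\sum_C(2d|C|)^2\leq4d^2L^d|\Lambda_n|$, Hoeffding's inequality and \eqref{eq:thirds} give
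\[
\pr\Bigl(\sum_{z\in V}N(z)\geq\eps|\Lambda_n|\Bigr)\leq\pr\Bigl(S\geq\E[S]+\frac\eps3|\Lambda_n|\Bigr)\leq\exp\Bigl(-\frac{\eps^2|\Lambda_n|}{18d^2L^d}\Bigr).\qedhere
\]
\end{proof}

\section{Proof of Theorems~\ref{thm:uniqueness} and \ref{thm:box}}

\begin{proof}[Proof of Theorem~\ref{thm:box}]
Sample $A$ from $\pr_n^\w$ and condition on $I(A)=I$. Let $G$ be the subgraph of $\Lambda_n$ induced by $I$. The $\w$-admissible forests $F$ with $I(F)=I$ are exactly the unions of a spanning forest of $G$ rooted at $\partial\Lambda_n$ and an arbitrary forest in the subgraph induced by $\Lambda_n\setminus I$. The first of these always has $|I|-|\partial\Lambda_n|$ edges. Hence $A\cap G$ is conditionally a uniform forest rooted at $\partial\Lambda_n$, and $b(A)=\sum_{z\in I}N(z)$. We apply Proposition~\ref{prop:exponential}, average over $I$, and use Lemma~\ref{lem:wiring} to get
\[
\pr_n^\phi\bigl(b(A)\geq\eps|\Lambda_n|\bigr)\leq\bigl(1+\beta d|\Lambda_n|\bigr)^{|\partial\Lambda_n|}e^{-a|\Lambda_n|}
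\]
for all $n\geq L$ and all $\phi$. The prefactor is $e^{O(n^{d-1}\log n)}$, so the theorem holds with $c=a/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniqueness}]
Let $\pr$ be a translation-invariant Gibbs measure, and let $D(x,y)$ be the event that $x$ and $y$ lie in distinct infinite trees of $A$. On $D(x,y)$, the event $D_n(x,y)$ holds whenever $x,y\in\Lambda_n$. Off $D(x,y)$, it fails for all large $n$. Thus $\pr(D_n(x,y))\to\pr(D(x,y))$ as $n\to\infty$.

Let $u$ be a neighbour of the origin and let $\eps\in(0,1)$. By translation invariance, Lemma~\ref{lem:marginal}, Theorem~\ref{thm:box} and the bound $b\leq2d|\Lambda_n|$, for large $n$ we have
\[
|\Lambda_{n-1}|\,\pr\bigl(D(0,u)\bigr)=\sum_{x\in\Lambda_{n-1}}\pr\bigl(D(x,x+u)\bigr)\leq\E\bigl[b(A\cap\Lambda_n)\bigr]\leq\bigl(\eps+2de^{-c|\Lambda_n|}\bigr)|\Lambda_n|.
\]
Letting $n\to\infty$ and then $\eps\to0$ shows that $\pr(D(x,x'))=0$ for all neighbours $x$ and $x'$.

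By Lemma~\ref{lem:marginal}, the inequality of Lemma~\ref{lem:triangle} also holds under $\pr$. Letting $n\to\infty$ in it gives
\[
\pr\bigl(D(x,y)\bigr)\leq(1+\beta^{-1})\,\pr\bigl(D(x',y)\bigr)
\]
for every $y$ and all neighbours $x$ and $x'$. Iterate this along a lattice path from $x$ to $y$. Since $D(y,y)$ is empty, we find that $\pr(D(x,y))=0$. There are countably many pairs $x,y$, so almost surely no two infinite trees are distinct.
\end{proof}

\begin{remark}
The argument also covers Pemantle's case $\beta=\infty$, in which $\pr_n^\phi$ is the law of the uniform spanning tree of the box with the classes of $\phi$ identified. Then $I(A)=\Lambda_n$, so Lemma~\ref{lem:wiring} holds with prefactor $1$ by monotonicity, and the second case in the proof of Lemma~\ref{lem:triangle} never arises.
\end{remark}

\end{document}
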